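\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}

\title{Bounded geodesics and best approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sm}{\smallsetminus}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Kleinbock and Weiss that
bounded Teichm\"uller geodesics have full Hausdorff dimension, in moduli
space and in every $\SL(2,\R)$-orbit. The main step extends to flat
surfaces the fact that numbers with bounded partial quotients are badly
approximable. It rests on the pigeonhole principle, and uses neither
nondivergence of horocycles nor complexes of saddle connections. The
absolute winning property of bounded directions also follows.
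\end{abstract}

\maketitle

\section{Introduction}

Fix an orientable surface $S$ of genus $g$ with $n$ punctures,
$3g+n\ge3$. Holomorphic quadratic differentials of area one, taken over
all complex structures on $S$, form a moduli space $\QQ$. The group
$G=\SL(2,\R)$ acts on $\QQ$ and preserves each of its finitely many
strata. Put
\[
g_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad
h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
r_\theta=\begin{pmatrix}\cos\theta&-\sin\theta\\
\sin\theta&\cos\theta\end{pmatrix}.
\]
The orbits of $F=\{g_t:t\in\R\}$ are the Teichm\"uller geodesics. A set
$Y\subset X$ is \emph{thick} in $X$ if $\dim(Y\cap W)=\dim W$ whenever
$W\subset X$ is open and nonempty, where $\dim$ is Hausdorff dimension.
The purpose of this note is to give a short proof of the following result
of Kleinbock and Weiss.

\begin{thm}[\cite{KW}]\label{thm:space}
The points of $\QQ$ with bounded $F$-orbit form a thick subset of $\QQ$.
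\end{thm}

It is a consequence of a statement about individual $G$-orbits. Write
$F^+=\{g_t:t\ge0\}$, and let $B\subset G$ be the lower triangular
subgroup. A set is \emph{bounded in a stratum} if it lies in a compact
subset of one stratum.

\begin{thm}[\cite{KW}]\label{thm:orbit}
For every $q\in\QQ$ and every map $f:\R\to B$:
\begin{itemize}
\item[(i)] $F^+h_sq$ is bounded in a stratum for a thick set of $s\in\R$;
\item[(ii)] $F^+f(s)h_sq$ is bounded in a stratum for a thick set of
$s\in\R$;
\item[(iii)] $F^+r_\theta q$ is bounded in a stratum for a thick set of
$\theta\in\R$;
\item[(iv)] $FAq$ is bounded in a stratum for a thick set of $A\in G$.
\end{itemize}
\end{thm}

Part (iii) is the input for the application to rational billiards in
\cite[\S4]{KW}. Our argument also gives a strengthening of (i) due to
Chaika, Cheung and Masur, who state it in the coordinate $\theta$. The
definition is recalled in \S4.

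\begin{cor}[\cite{CCM}]\label{cor:game}
For every $q\in\QQ$, the set of $s\in\R$ for which $F^+h_sq$ is bounded in
a stratum is absolute winning.
\end{cor}

The difficulty in these results is that a flat surface of area one can
have many short saddle connections which cross each other. The earlier
proofs deal with this by the method of Kerckhoff, Masur and Smillie
\cite{KMS}, in which short saddle connections are assembled into larger
and larger complexes. In \cite{KW} the method enters through the
quantitative nondivergence theorem of Minsky and Weiss \cite{MW}, as it
does in the finer dimension estimates of \cite{MTW}. In \cite{CCM}
complexes of every level are avoided in turn, each at its own scale.

Here we avoid only one saddle connection for each vertical prong at each
scale, namely the lowest one whose direction is close to the interval
under consideration. This immediately yields a condition which, on the
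torus, says that the partial quotients of $s$ are bounded. The main point,
Theorem~\ref{thm:criterion}, is that on any surface this condition forces
boundedness. Under it, a short saddle connection in one sector at a
singularity produces short ones in the adjacent sectors. They therefore
spread over the whole surface, which is impossible when the area is one.
Apart from the definitions, we use only the standard compactness criterion
for strata and textbook facts on Hausdorff dimension. The constants are
explicit, but much weaker than those of \cite{MTW}.

\medskip

Several ingredients are borrowed. Avoiding the fraction of least
denominator is the familiar way to produce badly approximable numbers; see
\cite{Sch} and, for the version imitated here, \cite[\S2.3]{CCM}. Best
approximations in a sector, and their description by empty rectangles,
appear in \cite{DU,BD}, where the grouping into sectors is credited to
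Marchese. Other analogues of bounded partial quotients, based on
Rauzy--Veech induction, are shown to characterize boundedness in
\cite{HMU,KiM}. Claim~\ref{claim:subtract} below is a form of Dirichlet's
box argument, and was suggested by Keane's proof of minimality \cite{Ke}.
Voronoi cells on flat surfaces are used in \cite{MS}. The passage from (i)
to the remaining statements is a variant of that in \cite{KW}, which
follows \cite{KM}.

\section{Terminology}

We refer to \cite{MT} for background. A point $q\in\QQ$ gives a flat metric
of area one on the closed surface $\bar S$ obtained by filling in the
punctures, with well-defined horizontal and vertical directions. The zeros
and punctures form a finite set $\Sigma$ of \emph{vertices}, at which the
cone angles are multiples of $\pi$. If $(g,n)=(1,0)$ we mark a point, which
does not change $\QQ$. Thus $\Sigma\ne\varnothing$.

A \emph{saddle connection} is an oriented straight segment $v$ from a
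vertex to a vertex, with no vertex in its interior. Its holonomy
$\pm(\xi,\eta)$ transforms linearly under $G$. We call $x(v)=|\xi|$ its
\emph{width}, $y(v)=|\eta|$ its \emph{height}, and $\max(x(v),y(v))$ its
\emph{length}. All lengths are measured in this maximum norm, and $d$ is
the resulting path metric on $\bar S$. Only finitely many saddle
connections have length below a given bound; let $\ell(q)$ be the least
length. The compactness criterion (see e.g.\ \cite[\S2]{KW}) says that a
subset of a stratum is bounded in that stratum if and only if $\ell$ is
bounded away from zero on it.

The horizontal rays at a vertex divide the directions there into open
sectors of angle $\pi$, which we call \emph{half-planes}. Each half-plane
contains one vertical ray, which divides it into two open
\emph{quadrants}. The \emph{neighbors} of a quadrant are the quadrants
across its two bounding rays. Let $m$ be the total number of quadrants. It
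depends only on the stratum, and also bounds the numbers of half-planes and
of vertices. A saddle connection \emph{belongs to} the sector through which
it leaves its initial vertex, and \emph{ends in} the sector to which its
reverse belongs.

An \emph{empty} polygon is a locally isometric immersion of an open planar
polygon into $\bar S\sm\Sigma$ which respects the horizontal and vertical
directions. It need not be injective. It extends continuously to the
boundary, which may meet $\Sigma$. By following the straight segments
issuing from a vertex, one sees that a quadrant $Q$ is a corner of an empty
rectangle of width $X$ and height $Y$ if and only if no saddle connection
$v$ in $Q$ has $x(v)<X$ and $y(v)<Y$.

Let $Z$ be a half-plane or a quadrant. A saddle connection $v$ in $Z$ is a
\emph{best approximation} of $Z$ if $(x(v),y(v))$ is minimal, in the
coordinatewise order, among the saddle connections in $Z$. Thus any saddle
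connection in $Z$ which is strictly lower than $v$ is strictly wider, and
any which is strictly narrower is strictly higher. By finiteness, every
saddle connection in $Z$ can be replaced by a best approximation of $Z$
without increasing its width or its height.

\section{From best approximations to bounded geodesics}

Let $C\ge1$ and $\delta>0$. Say that $q$ is \emph{$(C,\delta)$-gradual} if
every saddle connection $v$ with $x(v)<\delta$ is non-horizontal, and its
half-plane contains a saddle connection $u$ with
\begin{equation}\label{eq:gradual}
y(u)<y(v)\qquad\text{and}\qquad x(u)\le Cx(v).
\end{equation}
Such a surface has no vertical saddle connection, since $u$ and $v$ would
then lie on the same ray. For the square torus sheared by an irrational
$s$, the condition amounts to $\|n_{k-1}s\|\le C\|n_ks\|$ for large $k$,
where $n_k$ are the denominators of the convergents of $s$ and $\|\cdot\|$
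is the distance to the nearest integer.

\begin{thm}\label{thm:criterion}
If $q$ is $(C,\delta)$-gradual, then $F^+q$ is bounded in a stratum.
\end{thm}

\noindent{\bf Proof of Theorem \ref{thm:criterion}.}
For $t\ge0$ the map $g_t$ preserves half-planes, increases widths, and
preserves ratios of widths and ratios of heights. So $g_tq$ is again
$(C,\delta)$-gradual, and it suffices to bound $\ell(q)$ from below in
terms of $C$, $\delta$ and $m$.

\begin{claim}\label{claim:subtract}
Let $v_0,\dots,v_m$ be best approximations of a quadrant $Q$, with strictly
decreasing heights and with widths less than $\delta$. Then each neighbor
of $Q$ contains a saddle connection $w$ with $x(w)<x(v_m)$ and
$y(w)<y(v_0)$.
\end{claim}

Two of the $v_i$ end in the same quadrant. Denote their widths and heights
by $(x_1,y_1)$ and $(x_2,y_2)$, where
\[
x_1<x_2\le x(v_m),\qquad y_2<y_1\le y(v_0).
\]
Being best approximations, they are diagonals of empty rectangles
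$R_k=(0,x_k)\times(0,y_k)$, $k=1,2$, which we draw with the common
\emph{terminal} quadrant at the origin. The two immersions then agree on
the overlap, and define a map $\phi$ from the closure of $R_1\cup R_2$ to
$\bar S$. It sends $p_k=(x_k,y_k)$ to the vertex of $Q$, and the corner of
$R_k$ at $p_k$ to $Q$.

\begin{center}
\begin{tikzpicture}[scale=1.05]
\draw (0,0) rectangle (1.8,2.6);
\draw (0,0) rectangle (3.6,1.2);
\draw[dashed] (1.8,2.6)--(5.4,2.6)--(5.4,0)--(3.6,0);
\fill (0,0) circle (2pt) node[below left] {$0$};
\fill (1.8,2.6) circle (2pt) node[above] {$p_1$};
\fill (3.6,1.2) circle (2pt) node[right] {$p_2$};
\draw[fill=white] (1.8,1.2) circle (2pt) node[above right] {$p$};
\node at (1.52,2.3) {$Q$};
\node at (2.15,2.3) {$Q'$};
\node at (3.32,0.9) {$Q$};
\node at (0.6,1.8) {$R_1$};
\node at (2.6,0.4) {$R_2$};
\node at (4.8,2.0) {$R'$};
\end{tikzpicture}
\end{center}

Let $p=(x_1,y_2)$. The segments $[p_1,p]$ and $[p_2,p]$ are mapped along the
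vertical and the horizontal ray bounding $Q$. Neither meets a vertex after
its starting point, because there are no vertical saddle connections and no
horizontal ones shorter than $\delta$.

Let $Q'$ be the neighbor of $Q$ across the vertical ray. If the claim fails
for $Q'$, then $Q'$ is a corner of an empty rectangle of width $x_2$ and
height $y_1$. Draw this rectangle as $R'=(x_1,x_1+x_2)\times(0,y_1)$, with
$Q'$ at $p_1$. Its immersion $\phi'$ agrees with $\phi$ on $[p_1,p]$ and
continues $\phi|_{R_1}$ across that segment. Hence $\phi$ and $\phi'$ send
$[p,p_2]$ to straight segments which leave the regular point $\phi(p)$ in
the same direction. Therefore $\phi'(p_2)=\phi(p_2)$ is a vertex. This is
absurd, since $p_2\in R'$. The same argument with the coordinates
interchanged applies to the other neighbor, and the claim is proved.

\medskip

Put $M=2(m+1)^2$ and $K=C^M$.

\begin{claim}\label{claim:spread}
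Suppose that a half-plane $H$ contains a saddle connection of length at
most $r$, where $Kr<\delta$. Then both quadrants of $H$, and all their
neighbors, contain saddle connections of length at most $Kr$.
\end{claim}

Start from a best approximation of $H$ of length at most $r$, and apply
\eqref{eq:gradual} repeatedly, each time replacing $u$ by a best
approximation. This gives $M$ best approximations of $H$ with strictly
decreasing heights and with lengths at most $Kr$. None is vertical, so
$(m+1)^2$ of them belong to one quadrant $Q$ of $H$, and these are best
approximations of $Q$ as well. Divide them into $m+1$ consecutive blocks of
$m+1$ terms.

Let $Q'$ be the other quadrant of $H$. For a block with first term $u$ and
last term $v$, Claim~\ref{claim:subtract} gives a best approximation $w$ of
$Q'$ with $x(w)<x(v)$ and $y(w)<y(u)$. Since $v$ is a best approximation of
the whole of $H$, we have
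\[
y(v)<y(w)<y(u).
\]
Different blocks therefore give different heights $y(w)$. So each of $Q$
and $Q'$ has $m+1$ best approximations with distinct heights and with
lengths at most $Kr$. Applying Claim~\ref{claim:subtract} to both quadrants
proves Claim~\ref{claim:spread}.

\medskip

To finish, put $L=2K^m$ and consider the closed cells
\[
V_a=\{z\in\bar S:d(z,a)=d(z,\Sigma)\},\qquad a\in\Sigma.
\]
Suppose that a saddle connection of length at most $r$ starts at $a$, where
$Lr<\delta$. It is not horizontal, so it belongs to a half-plane. Going
around $a$ with Claim~\ref{claim:spread}, we find a saddle connection of
length at most $K^mr$ in every quadrant at $a$. Now a point $z\in V_a$ with
$d(z,a)=\rho>0$ is the center of an empty square of side $2\rho$ having $a$
on its boundary. That square contains an empty square of side $\rho$ with a
corner at $a$, so $\rho\le K^mr$. Thus
\begin{equation}\label{eq:cell}
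d(z,a)\le Lr/2\qquad\text{for all }z\in V_a.
\end{equation}
If another cell $V_b$ meets $V_a$, then $d(a,b)\le Lr$. It follows that a
saddle connection of length at most $Lr$ starts at $b$. (A path from $b$
which is shorter than all saddle connections starting there stays within
the empty squares surrounding $b$, and reaches no other vertex.)

Let $R=L^m\ell(q)$, and suppose that $R<\delta$. Begin at the initial vertex
of a shortest saddle connection. As $\bar S$ is connected, every cell is
reached in fewer than $m$ steps from a cell to one that meets it, and each
step multiplies $r$ by $L$. By \eqref{eq:cell}, every point of $\bar S$ is
then joined to a vertex by a straight segment of length at most $R$. Such
segments sweep out area at most $R^2$ in each quadrant, so $mR^2\ge1$. In
all cases, therefore,
\[
\ell(q)\ge L^{-m}\min\big(\delta,m^{-1/2}\big),
\]
which is the required bound. \qed

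\medskip

\noindent{\bf Proof of Theorem \ref{thm:orbit}.}
Let $E$ be the set of $s$ for which $F^+h_sq$ is bounded in a stratum. It
is a countable union of closed sets.

Define the \emph{slope} of a non-horizontal saddle connection $v$ of $q$,
with holonomy $\pm(\xi,\eta)$, to be $\sigma(v)=-\xi/\eta$. The shear $h_s$
preserves half-planes and heights, and the width of $v$ on $h_sq$ is
$y(v)\,|s-\sigma(v)|$.

For a compact interval $I$ of length $|I|$, let $3I$ be the concentric
interval of length $3|I|$. For each half-plane $H$ which contains saddle
connections with slope in $3I$, choose one of least height and call it
$u(H,I)$. Let $T(I)$ be the set of slopes of the chosen saddle connections.
It has at most $m$ elements.

\begin{claim}\label{claim:avoid}
Let $0<\beta<1$, and let $I_0\supset I_1\supset\cdots$ be nondegenerate
compact intervals shrinking to a point $s$. If
\[
|I_{k+1}|\ge\beta|I_k|\quad\text{and}\quad
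\dist\big(s,T(I_k)\big)\ge\beta|I_k|\qquad\text{for all }k,
\]
then $s\in E$.
\end{claim}

By Theorem~\ref{thm:criterion} it is enough to show that $h_sq$ is
$(C,\delta)$-gradual. We measure widths on $h_sq$, and take
\[
\ell=\ell(h_sq),\qquad C=2\beta^{-2},\qquad
\delta=\ell\cdot\min\Big(\beta|I_0|,\frac1{C+1}\Big).
\]
Suppose that $x(v)<\delta$. Then $y(v)\ge\ell$, so $v$ belongs to a
half-plane $H$, and $\tau=|s-\sigma(v)|$ is less than $\beta|I_0|$. Whenever
$\tau<\beta|I_k|$ we have $\sigma(v)\in3I_k$, so that $u_k=u(H,I_k)$ is
defined and
\[
y(u_k)\le y(v),\qquad \tau<\beta|I_k|\le|s-\sigma(u_k)|\le2|I_k|.
\]
This cannot hold for all $k$, as it would give infinitely many saddle
connections of bounded length. Let $k$ be the last index with
$\tau<\beta|I_k|$, and put $u=u_k$. Then $\tau\ge\beta^2|I_k|$, whence
\[
x(u)\le2|I_k|\,y(v)\le C\tau\,y(v)=Cx(v).
\]
It remains to exclude $y(u)=y(v)$. In that case $u$ and $v$ have different
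slopes in $3I_k$, and no saddle connection of $H$ between them is lower. So
they are two sides of an empty triangle. The third side is horizontal,
joins vertices, and has length at most $x(u)+x(v)<\ell$. This contradicts
the definition of $\ell$ and proves the claim.

\medskip

To prove (i), fix a compact interval $I_0$ and an integer $N>3m+1$. Divide
$I=I_0$ into $N$ equal closed subintervals. At most $3m$ of them are at
distance less than $|I|/N$ from $T(I)$. Keep $N-3m$ of the others, and
repeat the procedure in each interval kept. By Claim~\ref{claim:avoid} with
$\beta=1/N$, the resulting Cantor set lies in $E\cap I_0$. Give each interval
of generation $k$ the mass $(N-3m)^{-k}$. An interval of length at most
$N^{-k}|I_0|$ meets at most three of them, so the mass distribution
principle gives
\[
\dim(E\cap I_0)\ge\frac{\log(N-3m)}{\log N}.
\]
Letting $N\to\infty$ proves (i).

If $b\in B$, then $\{g_tbg_{-t}:t\ge0\}$ is bounded in $G$. So for any
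$q'\in\QQ$ the ratio $\ell(g_tbq')/\ell(g_tq')$ is bounded away from $0$ and
$\infty$ for $t\ge0$. The set in (ii) is therefore $E$ itself. Moreover, a
matrix $A=(a_{ij})\in G$ with $a_{11}\ne0$ lies in $Bh_{a_{12}/a_{11}}$, and
hence
\begin{equation}\label{eq:row}
F^+Aq\text{ is bounded in a stratum}\iff a_{12}/a_{11}\in E.
\end{equation}
For $A=r_\theta$ the condition reads $-\tan\theta\in E$. Since $\tan$ is a
local diffeomorphism off a discrete set, (iii) follows.

The rotation $r_{\pi/2}$ preserves $\ell$, and
$r_{\pi/2}\,g_{-t}=g_t\,r_{\pi/2}$. The first row of $r_{\pi/2}A$ is
$(-a_{21},-a_{22})$. Applying \eqref{eq:row} to $A$ and to $r_{\pi/2}A$, we
see that when $a_{11}a_{21}\ne0$, the orbit $FAq$ is bounded in a stratum
exactly if
\[
\big(a_{11},\ a_{12}/a_{11},\ a_{22}/a_{21}\big)\in\R\times E\times E.
\]
These three functions are smooth coordinates on the open dense subset
$\{a_{11}a_{21}\ne0\}$ of $G$. Thus (iv) follows from (i) and the inequality
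$\dim(X\times Y)\ge\dim X+\dim Y$ for nonempty Borel subsets of Euclidean
spaces \cite[Theorem 8.10]{Ma}. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{thm:space}.}
Every nonempty open subset of $\QQ$ contains an open piece of a stratum of
full dimension. There $G$ acts smoothly with discrete stabilizers. So, in an
orbifold chart, $(A,q)\mapsto Aq$ identifies a smaller open piece with
$U\times D$, where $U\subset G$ is open and $D$ is a disc transverse to the
orbits. By Theorem~\ref{thm:orbit}(iv), the points with bounded $F$-orbit
meet every slice $U\times\{q\}$ in a set of dimension $3$. A subset of
$U\times D$ all of whose slices have dimension $3$ has dimension at least
$3+\dim D$, by the slicing inequality \cite[Theorem 7.7]{Ma}. This number is
$\dim\QQ$. \qed

\section{Application to Schmidt games}

McMullen's absolute game \cite{Mc} on $\R$ has a parameter $0<\gamma<1/3$.
Bob begins with a compact interval $J_0$. Given $J_i$, Alice deletes an
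interval of length at most $\gamma|J_i|$, and Bob picks, in what is left of
$J_i$, a compact interval $J_{i+1}$ of length at least $\gamma|J_i|$. A set
is \emph{absolute winning} if, for every $\gamma$, Alice can force
$\bigcap J_i$ to meet it.

\medskip

\noindent{\bf Proof of Corollary \ref{cor:game}.}
As in \cite[\S2.2]{CCM}, group the moves into rounds, here of $m+1$ moves
each, and put $I_k=J_{k(m+1)}$. During round $k$ Alice deletes, one at a
time, the intervals of length $\gamma^{m+1}|I_k|$ centered at the points of
$T(I_k)$ and at the midpoint of $I_k$. Any spare moves are arbitrary. Her
deletions are legal, because the intervals she responds to in this round
have length at least $\gamma^m|I_k|$. Deleting the midpoint ensures that
$|I_{k+1}|\le|I_k|/2$, so the $I_k$ shrink to a point $s$.
Claim~\ref{claim:avoid}, with $\beta=\gamma^{m+1}/2$, shows that $s\in E$.
\qed

\end{document}
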